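\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On joint distributions of the averages and terminal value of a martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all joint laws of the time average $A=\int_0^1M_t\,dt$ and the terminal value of a martingale. Apart from equality of the means, the only restriction is that $\E[M_1-A;A>b]\ge0$ for every $b$. A conditional form of this inequality characterises the joint laws of the averages over any number of consecutive windows. An absolutely continuous law comes from a continuous martingale with a fixed starting point exactly when the inequality is strict. Necessity follows from a pathwise inequality which extends Doob's maximal inequality to all increasing functionals. Sufficiency is proved by three constructions, one of which is a time-reversed system of sticky particles and is extremal at all times simultaneously. We deduce sharp model-independent bounds for Asian options.
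\end{abstract}

\section{Introduction}

How a functional of the path of a martingale can be distributed together with its terminal value is a classical question. For the maximum $\overline M_\infty$, Blackwell and Dubins \cite{BD} and Az\'ema and Yor \cite{AY} found the sharp upper bound. Rogers \cite{Rog} and Vallois \cite{Val} then described all the joint laws. For a continuous uniformly integrable martingale started at zero, the only restriction beyond those on the support and the mean is
\begin{equation}\label{eq:rogers}
\E[M_\infty-b;\ \overline M_\infty>b]=0,\qquad b\ge0 .
\end{equation}
Cox and Ob\l\'oj \cite{CO} obtained sharp bounds involving both extrema, and put forward a description in the manner of \cite{Rog,Val} as the goal for that problem. Duembgen and Rogers \cite{DR} gave one for the simple random walk, with the direction of the last excursion adjoined.

Since the work of Hobson \cite{Hob}, such results have been read as model-independent bounds on option prices. Their proofs use the invariance of the extrema under time changes, which turns the question into a Skorokhod embedding problem. The time average, on which Asian options are written, has no such invariance, and less is known about it. Stebegg \cite{Ste} studied convex payoffs of the average. Cox and K\"allblad \cite{CK} treated general payoffs of the average by dynamic programming over measure-valued martingales. We know of no counterpart of \eqref{eq:rogers} for the average.

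This paper supplies one. An integrable pair $(A,X)$ has the law of $(\int_0^1M_t\,dt,\,M_1)$ for some martingale $M$ if and only if
\begin{equation}\label{eq:main}
\E[X-A]=0\qquad\text{and}\qquad \E[X-A;\ A>b]\ge0\quad\text{for all }b\in\R .
\end{equation}
Theorem~\ref{thm:laws} gives the corresponding statement for any number of consecutive averages, and so describes all finite-dimensional distributions of integrated martingales. Theorem~\ref{thm:cont} treats a fixed starting point and continuous paths. Theorem~\ref{thm:ext} identifies an extremal martingale, which plays the part that the Az\'ema--Yor martingale plays for the maximum.

Some ingredients are known. The necessity of \eqref{eq:main} is an infinitesimal form of the fact that running averages of a martingale increase in convex order, see Carr, Ewald and Xiao \cite{CEX} and Hirsch et al.\ \cite[Chapter 1]{HPRY}. It is also close to Bouleau's theorem \cite{Bou} that mixtures of conditional expectations along a filtration satisfy the complete maximum principle. Inequalities of this form define the completely accretive operators of B\'enilan and Crandall \cite{BC}. Our first construction borrows the convex hull description of sticky particles \cite{ERS,BG,NS}, whose velocities were expressed as conditional expectations by Dermoune \cite{Der}. As far as we know, the sufficiency statements and the extremal property are new.

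\subsection{Motivation}
There are two reasons to want a complete description. The first is probabilistic. Averages of a martingale do not form a martingale: Working \cite{Wor} observed that averaging a random walk over consecutive windows produces positively correlated increments. Theorem~\ref{thm:laws} says exactly what survives of the martingale property when only averages are observed.

The second comes from finance. Fixed-strike and floating-strike Asian options are functions of the average and the terminal price. Our results replace optimisation over continuous-time models by optimisation over measures on the plane, subject to the linear constraints \eqref{eq:main}, whatever the shape of the payoff. They also show that one explicit family of trading strategies suffices for superhedging.

\subsection{Notation}
Unless stated otherwise, martingales are real-valued, c\`adl\`ag and indexed by $[0,1]$. The filtered probability space is arbitrary and $M_0$ may be random. We write
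\[
I_t(M)=\int_0^tM_u\,du,\qquad A_{r,s}(M)=\frac1{s-r}\int_r^sM_u\,du,\qquad A(M)=A_{0,1}(M).
\]
A law $\pi$ on $\R^2$ is \emph{attained} by $M$ if $(A(M),M_1)\sim\pi$, and is \emph{attainable} if such a martingale exists. Points of the plane are written $z=(a,x)$. For a measure $\rho$ with finite first moments we put
\[
K_\rho(b)=\int(x-a)\indic{a>b}\,d\rho ,
\]
and call $\rho$ \emph{centred} if both coordinates integrate to zero. A \emph{half-line} is a set $(b,\infty)$ or $[b,\infty)$.

Twice we apply a construction conditionally on the past. Each time, the pairs (data, law of an object with the required properties) form a Borel subset of a product of Polish spaces. The Jankov--von Neumann theorem \cite[Proposition 7.49]{BS} then allows us to choose the law as a universally measurable function of the data.

\section{Conditions on the joint law}

We first give inequalities which hold path by path. Taking expectations yields necessary conditions, and we then state the theorems which say that these conditions are sufficient.

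\subsection{Pathwise inequalities}

\begin{prop}\label{prop:path}
Let $F:\R^{n+1}\to\R$ be non-decreasing in each variable. For $\omega\in\R^{n+1}$ and $c\in\R$ put $F_k=F(\omega_0,\dots,\omega_k,c,\dots,c)$. Then, for $0\le j\le n$,
\begin{equation}\label{eq:path}
(\omega_n-c)F(\omega)\ \ge\ (\omega_j-c)F_j+\sum_{k=j+1}^nF_{k-1}\,(\omega_k-\omega_{k-1}).
\end{equation}
\end{prop}
\begin{proof}
We have
\[
(\omega_k-c)F_k-(\omega_{k-1}-c)F_{k-1}=F_{k-1}(\omega_k-\omega_{k-1})+(\omega_k-c)(F_k-F_{k-1}).
\]
The last term is non-negative, since $F_k$ is obtained from $F_{k-1}$ by changing one argument from $c$ to $\omega_k$. Now sum over $k$.
\end{proof}

For $F=\indic{\max_k\omega_k>c}$ this is the familiar pathwise form of Doob's maximal inequality, cf.\ \cite{ABPST}. For the average there is also a version in continuous time, obtained by the integration by parts used in \cite{HPRY}. If $\omega$ is c\`adl\`ag and $\theta$ is Lipschitz with $\theta_0=0$, we set $\int\theta\,d\omega=\theta_1\omega_1-\int_0^1\omega_t\theta'_t\,dt$.

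\begin{prop}\label{prop:hedge}
Let $h\in C^1(\R)$ be non-decreasing, let $\omega$ be c\`adl\`ag, and put $a_t=A_{0,t}(\omega)$ and $\theta_t=t\,h(a_t)$. Then
$h(a_1)(\omega_1-a_1)\ge\int\theta\,d\omega$.
\end{prop}
\begin{proof}
As $ta_t'=\omega_t-a_t$ almost everywhere, we have $\omega_t\theta_t'-(a_t\theta_t)'=h'(a_t)(\omega_t-a_t)^2\ge0$. Integrate over $[0,1]$.
\end{proof}

\subsection{Probabilistic conditions}

Fix $0=t_0<\dots<t_n=1$. For an integrable random vector $(A_1,\dots,A_n,X)$ let $\Gc_k=\sigma(A_1,\dots,A_k)$, with $\Gc_0$ trivial. Consider the conditions
\begin{equation}\label{eq:cond}
\E[X-A_k\mid\Gc_{k-1}]=0,\qquad \E\big[(X-A_k)\indic{A_k>b}\mid\Gc_{k-1}\big]\ge0,
\end{equation}
for all $1\le k\le n$ and $b\in\R$. When $n=1$ they reduce to \eqref{eq:main}. For a pair $(A,X)$ with equal means we also consider the strict condition
\begin{equation}\label{eq:strict}
\E[X-A;\ A\in\Lambda]>0\quad\text{for every half-line $\Lambda$ with }0<\Pr(A\in\Lambda)<1 .
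\end{equation}

\begin{prop}\label{prop:nec}
Let $M$ be a martingale.
\begin{enumerate}
\item[(i)] For $r<s$, $t\in[0,1]$ and any half-line $\Lambda$,
\begin{equation}\label{eq:harris}
\E\big[(M_1-M_t)\indic{A_{r,s}(M)\in\Lambda}\mid\Fc_t\big]\ge0 .
\end{equation}
\item[(ii)] The variables $A_k=A_{t_{k-1},t_k}(M)$ and $X=M_1$ satisfy \eqref{eq:cond}.
\item[(iii)] If $M_0$ is constant, then $(A(M),M_1)$ satisfies \eqref{eq:strict}.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $h$ be bounded, continuous and non-decreasing. Sample $M$ along a partition containing $r$, $s$ and $t$, and let $F$ be $h$ of the corresponding Riemann sum for $A_{r,s}(M)$. Apply \eqref{eq:path} with $j$ the index of $t$ and $c=M_t$. The right-hand side is a martingale transform with bounded integrands, so $\E[(M_1-M_t)F\mid\Fc_t]\ge0$. Let the mesh tend to zero, and then let $h$ tend boundedly to the indicator of $\Lambda$.

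(ii) The equality is the martingale property. For the inequality, take $(r,s)=(t_{k-1},t_k)$ in \eqref{eq:harris}, condition on $\Gc_{k-1}\subset\Fc_{t_{k-1}}$, and average over $t\in[t_{k-1},t_k]$.

(iii) We may take $M_0=0$. Write $A=A(M)$. The function $\varphi(t)=\E[M_1-M_t;A\in\Lambda]$ is non-negative and right-continuous, and its integral is $\E[M_1-A;A\in\Lambda]$. If this integral vanishes, then $\varphi(0)=0$, and so
\[
\E[A;A\in\Lambda]=\E[M_1;A\in\Lambda]=0 .
\]
Since $\E A=0$, this is impossible when $0<\Pr(A\in\Lambda)<1$.
\end{proof}

\begin{theorem}[Joint laws]\label{thm:laws}
An integrable random vector $(A_1,\dots,A_n,X)$ has the law of
\[
\big(A_{t_0,t_1}(M),\dots,A_{t_{n-1},t_n}(M),\,M_1\big)
\]
for some martingale $M$ if and only if \eqref{eq:cond} holds. In particular, a law on $\R^2$ with finite first moments is attainable if and only if it satisfies \eqref{eq:main}.
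\end{theorem}

\begin{theorem}[Fixed starting point and continuous paths]\label{thm:cont}
Let $\pi$ be a centred law on $\R^2$.
\begin{enumerate}
\item[(i)] It is attained by a martingale with $M_0=0$ if and only if it satisfies \eqref{eq:strict}.
\item[(ii)] If $\pi$ is absolutely continuous, it is attained by a continuous martingale with $M_0=0$ if and only if it satisfies \eqref{eq:strict}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Extremal martingale]\label{thm:ext}
Let $\pi$ be attainable and $(A,X)\sim\pi$. Every martingale $M$ attaining $\pi$ satisfies
\begin{equation}\label{eq:ext}
\E(I_t(M)-k)^+\ \ge\ \sup_{b\in\R}\E[A-(1-t)X-k;\ A>b],\qquad t\in[0,1],\ k\in\R .
\end{equation}
There is a martingale attaining $\pi$ for which equality holds for all $t$ and $k$. It therefore minimises $I_t$ in convex order for every $t$.
\end{theorem}

\begin{remark}
A non-degenerate centred Gaussian pair is attainable exactly when $\E[AX]\ge\E[A^2]$. It is attained by a continuous martingale started at zero exactly when this inequality is strict.

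The hypothesis of absolute continuity in (ii) cannot simply be dropped. If $X\neq0$ is centred, then $(X/2,X)$ satisfies \eqref{eq:strict}. A continuous martingale attaining its law from $M_0=0$ would have $\int_0^\cdot(\frac12-t)\,dM_t\equiv0$, and hence $\langle M\rangle\equiv0$.
\end{remark}

\begin{remark}
By a deterministic time change, Theorems~\ref{thm:laws} and \ref{thm:cont} remain true if $dt$ is replaced by any atomless probability measure with support $[0,1]$. This covers the weights which arise from deterministic interest rates.
\end{remark}

\section{Proofs that the conditions are sufficient via new martingale constructions}

\subsection{The sticky martingale}

\begin{proof}[Proof of Theorem~\ref{thm:laws} for $n=1$]
Suppose that $(A,X)$ satisfies \eqref{eq:main}. Let $F_A$ and $q$ be the distribution and quantile functions of $A$. Take $V$ uniform on $[0,1]$ and independent of $(A,X)$, and set $U=F_A(A-)+V(F_A(A)-F_A(A-))$. Then $U$ is uniform and $A=q(U)$. For $u\in(0,1)$ and $b=q(u)$ there is $w\in[0,1]$ such that
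\begin{equation}\label{eq:U}
\Pr(U>u\mid A,X)=w\indic{A\ge b}+(1-w)\indic{A>b}\quad\text{a.s.}
\end{equation}
Define continuous functions on $[0,1]$ by
\[
Q(u)=\E[A;U\le u],\qquad G(u)=\E[X;U\le u],\qquad \Phi_t=Q-(1-t)G .
\]
The function $Q$ is convex. Let $\Psi_t$ be the greatest convex minorant of $\Phi_t$, and let $D_t=\{\Psi_t=\Phi_t\}$. This is a closed set containing $0$ and $1$, and $\Psi_t$ is affine on each of its gaps.

By \eqref{eq:main} and \eqref{eq:U}, $\Phi_0(u)=\E[X-A;U>u]$ is non-negative and vanishes at $0$ and $1$. Hence
\begin{equation}\label{eq:ends}
\Psi_0=0,\qquad \Psi_1=Q .
\end{equation}
For $s<t$ we have $\Phi_t=\lambda\Phi_s+(1-\lambda)Q$ with $\lambda=(1-t)/(1-s)$. So $\lambda\Psi_s+(1-\lambda)Q$ is a convex minorant of $\Phi_t$ which touches it on $D_s$. Thus $D_s\subset D_t$. Since $\Phi_t$ and $\Psi_t$ are Lipschitz in $t$ for the uniform norm, we also have $\bigcap_{t>s}D_t=D_s$.

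For $t<1$ let $\Fc_t$ be generated by $\max(D_t\cap[0,U])$. These $\sigma$-fields increase with $t$. Put $M_t=\E[X\mid\Fc_t]$ for $t<1$, and $M_1=X$. Let $G_t$ be the function which equals $G$ on $D_t$ and is affine on the gaps. The event $\{U<u\}$ belongs to $\Fc_t$ when $u\in D_t$, and $M_t$ is constant while $U$ ranges over a gap. Therefore
\begin{equation}\label{eq:Gt}
\E[M_t;U\le u]=G_t(u),\qquad t<1 .
\end{equation}
As $t\downarrow s$, the points of $D_t$ nearest to $u$ on either side converge to those of $D_s$, so $G_t(u)\to G_s(u)$. By \eqref{eq:Gt}, the $L^1$-limit of $M_t$ as $t\downarrow s$ is $M_s$. We may thus take $M$ c\`adl\`ag.

Fix $u$ and $t$. Write $u=\beta u_1+(1-\beta)u_2$, where $u_1,u_2$ are the ends of the gap of $D_t$ containing $u$, or $u_1=u_2=u$ if $u\in D_t$. For every $s$,
\[
\Psi_s(u)\le\beta\Phi_s(u_1)+(1-\beta)\Phi_s(u_2)=\Psi_t(u)+(s-t)G_t(u).
\]
So the Lipschitz function $t\mapsto\Psi_t(u)$ has derivative $G_t(u)$ for almost every $t$. With \eqref{eq:ends} and \eqref{eq:Gt} this gives
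\[
\E[I_t(M);U\le u]=\int_0^tG_s(u)\,ds=\Psi_t(u).
\]
As $I_t(M)$ is a function of $U$, we conclude that
\begin{equation}\label{eq:It}
I_t(M)=\Psi_t'(U)\quad\text{a.s.}
\end{equation}
In particular $A(M)=q(U)=A$.
\end{proof}

Read backwards in time, \eqref{eq:It} describes particles which start at position $A$ with velocity $-\E[X\mid A]$, and which stick together on collision while conserving momentum. Condition \eqref{eq:main} says that they all merge within unit time.

\begin{proof}[Proof of Theorem~\ref{thm:cont}(i)]
Necessity is Proposition~\ref{prop:nec}(iii). Suppose that \eqref{eq:strict} holds, so that \eqref{eq:main} holds too. If $A=0$, take $M_t=0$ for $t<1$ and $M_1=X$. Otherwise, for each $u\in(0,1)$, one of the half-lines with positive weight in \eqref{eq:U} has probability strictly between $0$ and $1$. Hence $\Phi_0>0$ on $(0,1)$ and $D_0=\{0,1\}$. The martingale just constructed then has $M_0=\E X=0$.
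\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
For any $M$ attaining $\pi$, with $A=A(M)$ and $X=M_1$, inequality \eqref{eq:harris} gives
\[
\E(I_t(M)-k)^+\ge\E\Big[A-k-\int_t^1M_s\,ds;\ A>b\Big]\ge\E[A-k-(1-t)X;\ A>b].
\]
For the sticky martingale, $\Psi_t'$ is non-decreasing, so by \eqref{eq:It}
\[
\E(I_t(M)-k)^+=\max_u\big[\Psi_t(1)-\Psi_t(u)-k(1-u)\big].
\]
This maximum does not change when $\Psi_t$ is replaced by $\Phi_t$. It therefore equals $\max_u\E[A-(1-t)X-k;U>u]$, which by \eqref{eq:U} is the right-hand side of \eqref{eq:ext}. Finally, $\E I_t(M)=t\,\E X$ for every $M$ attaining $\pi$, which gives the statement on convex order.
\end{proof}

\subsection{Several windows}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
Necessity is Proposition~\ref{prop:nec}(ii). Suppose that \eqref{eq:cond} holds. Put $X_k=\E[X\mid\Gc_k]$ for $k<n$, and $X_n=X$. Condition \eqref{eq:cond} is unchanged if $X$ is replaced by $X_k$. Using rational $b$ and right-continuity, we see that the conditional law of $(A_k,X_k)$ given $(A_1,\dots,A_{k-1})$ almost surely satisfies \eqref{eq:main}.

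We generate processes $N^1,\dots,N^n$ in turn. Let $A_j'$ denote the average of $N^j$. Given $N^1,\dots,N^{k-1}$, let $N^k$ be a martingale on $[t_{k-1},t_k]$ whose average and terminal value have the above conditional law, evaluated at $(A_1',\dots,A_{k-1}')$. It exists by the case $n=1$.

By induction, $(A_1',\dots,A_k',N^k_{t_k})$ has the law of $(A_1,\dots,A_k,X_k)$. For $k<n$ we have $X_k=\E[X_{k+1}\mid\Gc_k]$, and it follows that
\[
\E\big[N^{k+1}_{t_{k+1}}\mid N^1,\dots,N^k\big]=N^k_{t_k}.
\]
Set $M_t=N^k_t$ on $[t_{k-1},t_k)$ and $M_1=N^n_1$. For $t\in[t_{k-1},t_k)$, the conditional expectation of $M_1$ given $N^1,\dots,N^{k-1}$ and $(N^k_s)_{s\le t}$ is then $M_t$. So $M$ is a martingale with the required law.
\end{proof}

\subsection{Martingales with two jumps}

A \emph{chord} is a pair $\xi=(z_-,z_+)$ of points $z_\pm=(a_\pm,x_\pm)$ with
\[
x_-<a_-\le a_+<x_+ .
\]
Let $\rho_\xi$ be the law on $\{z_-,z_+\}$ with weights proportional to $1/|x_\pm-a_\pm|$. Under $\rho_\xi$ the two coordinates have the same mean, which we call $C=C(\xi)$, and $K_{\rho_\xi}\ge0$. Put
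\[
T=T(\xi)=1-\frac{a_+-a_-}{x_+-x_-}\in(0,1].
\]
Then $a_\pm=TC+(1-T)x_\pm$. So $\rho_\xi$ is attained by the martingale which waits at $C$ until time $T$ and then jumps to $x_-$ or $x_+$. For a measure $\gamma$ on chords we write $\rho[\gamma]=\int\rho_\xi\,\gamma(d\xi)$.

\begin{lemma}\label{lem:chord}
If $\pi$ satisfies \eqref{eq:main}, its restriction to $\{a\ne x\}$ is of the form $\rho[\gamma]$. If $\pi$ is absolutely continuous and satisfies \eqref{eq:strict}, we may take $T<1$ $\gamma$-a.e.
\end{lemma}
\begin{proof}
The measures $\pi_\pm=(x-a)^\pm\pi$ have the same finite mass. The inequality $K_\pi\ge0$ says that the first marginal of $\pi_+$ stochastically dominates that of $\pi_-$. Couple these marginals by their quantiles, and draw the second coordinates from their conditional laws. This gives a measure $\Gamma$ on chords with marginals $\pi_-$ and $\pi_+$. Take
\[
\gamma=\big((a_--x_-)^{-1}+(x_+-a_+)^{-1}\big)\,\Gamma .
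\]
If $\pi$ is absolutely continuous, the marginals have no atoms. Equality $a_-=a_+=b$ of two interior quantiles then forces $K_\pi(b)=0$ with $0<\pi(a>b)<1$, which \eqref{eq:strict} excludes.
\end{proof}

Every attainable law is therefore attained by a martingale which jumps from its mean at time zero, and at most once afterwards. We shall need to discard a few chords without changing the mean.

\begin{lemma}\label{lem:trim}
Let $\gamma$ be a probability measure on chords with $\rho[\gamma]$ centred, and let $\gamma(\Xi_j)\to1$. For large $j$ there are probability measures $\gamma_j\le(1+o(1))\gamma$, carried by $\Xi_j$, with $\rho[\gamma_j]$ centred. This applies when $\Xi_j$ is the set of chords with both ends in a set $B_j$, provided $\rho[\gamma](B_j)\to1$.
\end{lemma}
\begin{proof}
We know that $\int C\,d\gamma=0$, and we need $\int C\,d\gamma_j=0$. If $C=0$ a.e., restrict $\gamma$ to $\Xi_j$ and normalise. Otherwise $\int_{\Xi_j}C^+d\gamma$ and $\int_{\Xi_j}C^-d\gamma$ have the same positive limit. We make them equal by multiplying the restriction, on $\{C>0\}$ or on $\{C<0\}$, by a factor tending to one, and then normalise.

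For the last assertion, let $w(\xi)>0$ be the smaller weight of $\rho_\xi$. Then $\gamma(\Xi_j^c)\le\gamma(w<\delta)+\rho[\gamma](B_j^c)/\delta$ for every $\delta>0$.
\end{proof}

\subsection{Continuous martingales}

Replacing a jump by a fast continuous motion produces a random error in the average. We shall correct this error by a smaller motion at a later time, which produces a smaller error, and so on. To keep track of the errors we use
\[
Z_t=Z_t(M)=\big(I_t(M)+(1-t)M_t,\ M_t\big),\qquad L_s(a,x)=((1-s)a,\ x).
\]
Note that $Z_1=(A(M),M_1)$. If $M_t=M_s+N_{(t-s)/(1-s)}$ for $t\ge s$, where $N_0=0$, then
\begin{equation}\label{eq:scale}
Z_t(M)=Z_s(M)+L_sZ_{(t-s)/(1-s)}(N).
\end{equation}

For $t^*<1$, call a law \emph{$t^*$-regular} if it is centred, is absolutely continuous, has bounded support, and equals $\rho[\gamma]$ with $T\le t^*$ $\gamma$-a.e. We write $R(\rho)$ for the supremum of $|x|$ on the support of $\rho$.

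Let $\Sc$ be the set of absolutely continuous laws with bounded support which are symmetric under $z\mapsto-z$ and carried by $\{\frac12<a/x<1\}$. Such laws are $\frac12$-regular, as one sees by using the chords $(-z,z)$.

\begin{lemma}\label{lem:approx}
Let $\rho$ be $t^*$-regular, $s\in(t^*,1)$ and $\delta>0$. There are a continuous martingale $(M_t)_{t\le s}$ with $M_0=0$ and $|M|\le R(\rho)$, and a random variable $W\sim\rho$, such that $|Z_s-W|\le\delta$.
\end{lemma}
\begin{proof}
Any bounded law is the terminal law of a continuous martingale which starts at its mean, runs for any prescribed time, and stays in the convex hull of its support. Following Bass \cite{Bas}, one takes the conditional expectations of a suitable increasing function of the endpoint of a Brownian motion.

Let $0<h<(s-t^*)/2$. On $[0,h]$, run such a martingale from $0$ to the law of $C$ under $\gamma$. At time $h$, draw $\xi$ from $\gamma$ conditioned on the value of $C$ just obtained. Wait until time $T+h$. On $[T+h,T+2h]$, run an independent martingale of the same kind from $C$ to $\{x_-,x_+\}$, and stay constant afterwards.

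Let $W$ be $z_-$ or $z_+$ according to the outcome. Then $W\sim\rho$, and $W$ has second coordinate $M_s$. The path differs from the one which jumps from $C$ to $M_s$ at time $T$ only on $[0,h]\cup[T,T+2h]$. Hence $|Z_s-W|\le6R(\rho)h$, and we take $h$ small.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\rho$ be $t^*$-regular, $s\in(t^*,1)$ and $\eps>0$. There are a continuous martingale $(M_t)_{t\le s}$ with $M_0=0$ and $|M|\le R(\rho)$, and a random element $\lambda$ of $\Sc$ with $R(\lambda)\le\eps$, with the following property. If $\zeta$ has conditional law $\lambda$ given $(M,\lambda)$, then
\[
\mathrm{Law}(Z_s+L_s\zeta)\le(1+\eps)\rho .
\]
\end{lemma}
\begin{proof}
Choose $\beta\in(0,\frac14)$ with $(1+\beta)/(1-4\beta)\le1+\eps$. Let $\zeta_0$ be uniform on $\{\frac12<a/x<1,\ |x|<1\}$, and let $k_\eta$ be the density of $\eta L_s\zeta_0$. It is an even function. With $p$ the density of $\rho$, define
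\[
\theta=1\wedge\frac{p}{p*k_\eta},\qquad B_\eta=\Big\{z:\int\big(1-\theta(z+y)\big)k_\eta(y)\,dy\le\beta\Big\},
\]
where $\theta=1$ if the denominator vanishes. By Markov's inequality,
\[
\rho(B_\eta^c)\le\beta^{-1}\int(p*k_\eta-p)^+\longrightarrow0\qquad\text{as }\eta\to0 .
\]
By Lemma~\ref{lem:trim} we may therefore fix $\eta\le\eps$ and a $t^*$-regular law $\rho_1\le(1+\beta)\rho$ carried by $B_\eta$.

Choose $\delta$ so that $\|k_\eta(\cdot+y)-k_\eta\|_1\le\beta$ whenever $|y|\le\delta$. Apply Lemma~\ref{lem:approx} to $\rho_1$, obtaining $M$ and $W$. Define the random functions
\[
g(y)=\theta(Z_s+y)\,k_\eta(Z_s+y-W),\qquad \tilde g(y)=k_\eta(y)\wedge g(y)\wedge g(-y).
\]
Since $|Z_s-W|\le\delta$ and $W\in B_\eta$, we have $\int(k_\eta-g)^+\le2\beta$. Hence $\int\tilde g\ge1-4\beta$.

Let $\lambda$ be the image under $L_s^{-1}$ of the law with density $\tilde g/\int\tilde g$. As $\tilde g$ is even and bounded by $k_\eta$, we have $\lambda\in\Sc$ and $R(\lambda)\le\eta$. The density of $Z_s+L_s\zeta$ at a point $z$ is at most
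\[
\frac{\E\,g(z-Z_s)}{1-4\beta}=\frac{\theta(z)\,(\rho_1*k_\eta)(z)}{1-4\beta}\le\frac{1+\beta}{1-4\beta}\,p(z).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:land}
Let $\rho$ be $t^*$-regular and $\eps>0$. Some continuous martingale with $M_0=0$ attains a law $\sigma\le(1+\eps)\rho$.
\end{prop}
\begin{proof}
Choose $\eps_j>0$ with $\prod_j(1+\eps_j)\le1+\eps$. Choose $s_1\in(t^*,1)$ and define $1-s_{j+1}=(1-s_j)/4$. Lemma~\ref{lem:step}, applied to $\rho$ with $s_1$ and $\eps_1$, gives $M$ on $[0,s_1]$ and $\lambda_1$.

Suppose that $M$ on $[0,s_j]$ and $\lambda_j$ have been constructed. Conditionally on everything so far, apply the lemma to the $\frac12$-regular law $\lambda_j$, with $s=\frac34$ and $\eps_{j+1}$. This gives a martingale $N$ with $|N|\le\eps_j$, and a random law $\lambda_{j+1}$. Put
\[
M_t=M_{s_j}+N_{(t-s_j)/(1-s_j)},\qquad s_j\le t\le s_{j+1}.
\]
Since $\sum_j\eps_j<\infty$, the process extends to a bounded continuous martingale on $[0,1]$.

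Let $\zeta_j$ have law $\lambda_j$ conditionally on the first $j$ stages, and put $Y_j=Z_{s_j}+L_{s_j}\zeta_j$. By \eqref{eq:scale} and the identity $L_{s_{j+1}}=L_{s_j}L_{3/4}$,
\[
Y_{j+1}=Z_{s_j}+L_{s_j}\big(Z_{3/4}(N)+L_{3/4}\zeta_{j+1}\big).
\]
Conditionally on the first $j$ stages, the law of the expression in brackets is at most $(1+\eps_{j+1})\lambda_j$. Hence $\mathrm{Law}(Y_{j+1})\le(1+\eps_{j+1})\mathrm{Law}(Y_j)$, and so $\mathrm{Law}(Y_j)\le(1+\eps)\rho$ for all $j$. Finally $Y_j\to Z_1$ almost surely, and the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(ii)]
Only sufficiency remains. Call a law \emph{good} if it is centred, absolutely continuous and satisfies \eqref{eq:strict}. We claim that every good law $\rho$ can be written as
\begin{equation}\label{eq:split}
\rho=\tfrac14\sigma+\tfrac34\rho',
\end{equation}
where $\rho'$ is good and $\sigma$ is attained by a continuous martingale started at zero.

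The set $J=\{b:0<\rho(a>b)<1\}$ is an open interval which carries the first marginal of $\rho$. The function $K_\rho$ is continuous, positive on $J$ and zero elsewhere. By Lemma~\ref{lem:chord}, $\rho=\rho[\gamma]$ with $T<1$ a.e.

By Lemma~\ref{lem:trim} there are a compact interval $J'\subset J$, a number $m>1$ and a probability measure $\gamma_1\le2\gamma$ such that $\rho_1=\rho[\gamma_1]$ is $(1-1/m)$-regular and carried by $J'\times[-m,m]$. Every chord contributes non-negatively to $K$, so $K_{\rho_1}\le2K_\rho$.

Choose $\eps\le\frac12$ with $4m\eps\le\min_{J'}K_\rho$, and let $\sigma\le(1+\eps)\rho_1$ be given by Proposition~\ref{prop:land}. Then $\sigma\le3\rho$. The measure $|\sigma-\rho_1|$ has mass at most $2\eps$, and $|x-a|\le2m$ on its support. So
\[
K_\sigma\le K_{\rho_1}+4m\eps\le3K_\rho\quad\text{on }J'.
\]
Outside $J'$ we have $K_\sigma=0$, because $\sigma$ is centred. The law $\rho'=(4\rho-\sigma)/3$ is thus centred and equivalent to $\rho$, and $K_{\rho'}\ge K_\rho/3$. It is good, and \eqref{eq:split} follows.

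Iterating \eqref{eq:split} gives $\pi=\sum_{j\ge0}\frac14(\frac34)^j\sigma_j$. Choose an index $j$ with these probabilities at time zero, and run the continuous martingale attaining $\sigma_j$. As $\pi$ has finite first moments, the resulting process is a martingale, and it attains $\pi$.
\end{proof}

\section{On Asian options and other averages}

We now draw some consequences. The first gives the robust price of any continuous payoff of the average and the terminal value, together with superhedges.

\begin{cor}\label{cor:dual}
Let $\mu$ be a law on a compact interval $S$, and let $c$ be continuous on $S^2$. For $h\in C^1(\R)$ put $\psi_h(x)=\max_{a\in S}\,[c(a,x)+h(a)(x-a)]$. Then
\[
\max_{M:\,M_1\sim\mu}\E\,c(A(M),M_1)=\inf_{h\text{ non-decreasing}}\int\psi_h\,d\mu .
\]
For each non-decreasing $h$ and each c\`adl\`ag path $\omega$ in $S$,
\[
c(A(\omega),\omega_1)\le\psi_h(\omega_1)-\int t\,h(A_{0,t}(\omega))\,d\omega_t .
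\]
\end{cor}
\begin{proof}
Let $\Pi$ be the compact convex set of laws on $S^2$ with second marginal $\mu$. By Theorem~\ref{thm:laws}, $\pi\in\Pi$ is attainable exactly when $\int h(a)(x-a)\,d\pi\ge0$ for all non-decreasing $h\in C^1$. This is a closed condition, so the maximum is attained, and it equals
\[
\max_{\pi\in\Pi}\ \inf_h\int\big[c(a,x)+h(a)(x-a)\big]\,d\pi .
\]
The minimax theorem allows us to exchange the two operations, and the maximum over $\Pi$ is $\int\psi_h\,d\mu$. The pathwise inequality follows from Proposition~\ref{prop:hedge}.
\end{proof}

Suppose next that vanilla and fixed-strike Asian calls are both quoted. This fixes the laws $\mu$ of $M_1$ and $\nu$ of $A(M)$. By Jensen's inequality, $\nu$ must precede $\mu$ in convex order. We write $q_\mu,q_\nu$ for the quantile functions. The floating-strike call is the case $\phi(y)=y^+$ of the next result.

\begin{cor}
Let $\nu$ precede $\mu$ in convex order, and let $\phi$ be convex and Lipschitz. Over all martingales with $A(M)\sim\nu$ and $M_1\sim\mu$,
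\begin{align*}
\min\ \E\,\phi(M_1-A(M))&=\int_0^1\phi\big(q_\mu(u)-q_\nu(u)\big)\,du,\\
\sup\ \E\,\phi(M_1-A(M))&=\sup\big\{\E\,\phi(X-Y):\ Y\sim\nu,\ X\sim\mu,\ \E[X\mid Y]=Y\big\}.
\end{align*}
\end{cor}
\begin{proof}
Among all couplings, the comonotone one minimises the expectation \cite{Tch}. It satisfies \eqref{eq:main}, because convex order means that $\int_u^1(q_\mu-q_\nu)\ge0$ for all $u$, with equality at $u=0$. This proves the first formula.

A martingale coupling $(Y,X)$ is attained by taking $M_t=Y$ for $t<1$ and $M_1=X$. Conversely, decompose an attainable law as in Lemma~\ref{lem:chord}. The part on the diagonal and the chords with $a_-=a_+$ are already martingale couplings. For any other chord, replace $\rho_\xi$ by the martingale coupling with the same two-point marginals. This moves equal masses from $(a_+,x_+)$ and $(a_-,x_-)$ to $(a_+,x_-)$ and $(a_-,x_+)$. By convexity,
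\[
\phi(x_--a_+)+\phi(x_+-a_-)\ge\phi(x_+-a_+)+\phi(x_--a_-),
\]
so the expectation does not decrease.
\end{proof}

The upper bound is thus a one-period martingale transport problem \cite{BHP}. For $\phi(y)=|y|$ it is the problem studied by Hobson and Neuberger \cite{HN}.

We finish with two consequences outside finance. The first concerns data which consist of averages alone.

\begin{cor}
An integrable vector $(A_1,\dots,A_n)$ has the law of the consecutive window averages of a martingale if and only if \eqref{eq:cond} holds with $X=A_n$.
\end{cor}
\begin{proof}
Sufficiency is part of Theorem~\ref{thm:laws}. Conversely, if \eqref{eq:cond} holds for some $X$, then $\E[X\mid\Gc_k]=\E[A_n\mid\Gc_k]$ for $k<n$. So we may replace $X$ by $A_n$ in the conditions with $k<n$, and the condition for $k=n$ becomes trivial.
\end{proof}

For example, let $e_1,e_2,\dots$ be independent, centred and non-degenerate. Put $A_0=e_0=0$ and $A_k-A_{k-1}=e_k+\vartheta e_{k-1}$. Then $\E[A_n\mid\Gc_k]-A_k=\vartheta e_k$ for $k<n$. So, for $n\ge2$, the $A_k$ are averages of a martingale exactly when $\vartheta\ge0$. In this family the martingale hypothesis forces the sign of Working's correlation, and nothing more.

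The second consequence is a converse, in law, to the result of \cite{Bou}.

\begin{cor}
Let $m$ be a probability measure and $(P_t)$ a strongly continuous semigroup of Markov operators on $L^1(m)$ which preserves $m$. For $f\in L^1(m)$ put $u=\int_0^\infty e^{-t}P_tf\,dt$. Then the law of $(u,f)$ under $m$ is that of the average and terminal value of a martingale.
\end{cor}
\begin{proof}
We have $f-u=\lim_{t\downarrow0}(u-P_tu)/t$ in $L^1(m)$. Moreover $\int(u-P_tu)\,dm=0$, and
\[
\int_{\{u>b\}}(u-P_tu)\,dm\ \ge\ \int(u-b)^+\,dm-\int P_t\big((u-b)^+\big)\,dm=0 .
\]
So \eqref{eq:main} holds, and Theorem~\ref{thm:laws} applies.
\end{proof}

Hence every distributional inequality between the average and terminal value of a martingale holds, with the same constants, between $u$ and $f$.

\section*{Conclusions}
One pathwise inequality underlies both Doob's maximal inequality and the constraints on the averages of a martingale. For the averages, we have shown that it yields all the constraints there are. Three questions are not settled here. For continuous martingales we have treated only a single window and absolutely continuous laws. For averages sampled on a finite grid, Proposition~\ref{prop:path} gives necessary conditions, but our constructions use arbitrary jump times. Finally, we have not described the law of the average jointly with the extrema studied in \cite{CO}. Proposition~\ref{prop:path} gives necessary conditions for that problem too, and we do not know what must be added to them.

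\end{document}
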